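\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{quesi}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\con}{con}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Restate}[3]{\medskip\par\noindent{\bf #1 \ref{#2}.} {\it #3}\par\medskip}

\title{The convexity number of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the size of the largest proper geodesically convex set in the random graph $\G(n,p)$, at every density from the threshold for minimum degree two up to $\sqrt{\log n/n}$. It is $O(n^{1/3})$ throughout, and it is not monotone in $p$: its exponent is a zigzag function of $\log(np)/\log n$.

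We also show that for each fixed $d\ge3$, the largest proper convex set of a random $d$--regular graph has $\Theta(n^{1/3})$ vertices, as does the largest proper isometric subgraph.
\end{abstract}

\maketitle

\section{Introduction}

Given a graph $\Gamma$ with vertex set $V$, a set $S\subseteq V$ is \emph{convex} if it contains every shortest path between two of its vertices. The \emph{convexity number} of $\Gamma$, introduced by Chartrand, Wall and Zhang \cite{CWZ}, is
$$\con(\Gamma):=\max\{|S| : S\neq V \text{ is convex}\}.$$
Equivalently, $\con(\Gamma)+1$ is the least $k$ such that any $k$ vertices have the whole graph as their convex hull.

Computing this number is NP-hard \cite{Gimbel}, even for bipartite graphs \cite{DPRS}; see \cite{Pelayo} for a survey. For random graphs of constant density there is little to say, because two non-adjacent vertices already have the whole graph as their hull. Sparse random graphs are locally tree-like, and so have many convex sets. Marc and \v Subelj \cite{MS} studied them in order to compare them with real networks. They argued, by simulation and approximate calculation, that a typical connected subgraph with up to $\log n/\log(np)$ vertices is convex. This leaves the extremal question, for which we know of no earlier estimate.

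\begin{quesi} How large is the largest proper convex set of a sparse random graph? \end{quesi}

We answer this up to a constant factor. Write $d=np$ and, for integers $r\ge1$, put
$$x_r=\frac{d^{3r}}{n},\qquad \Phi_r=\frac{n}{d^{2r}}\log(1+x_r)=d^r\,\frac{\log(1+x_r)}{x_r},\qquad \Phi=\max_{r\ge1}\Phi_r .$$

\Restate{Theorem}{thm:main}{There are absolute constants $c,A>0$ such that, if $d-\log n-\log\log n\to\infty$ and $d\le\sqrt{n\log n}$, then a.a.s. $\Gamma\in\G(n,p)$ satisfies $c\,\Phi\le\con(\Gamma)\le A\,\Phi$.}

\Restate{Corollary}{cor:zigzag}{In the same range, a.a.s. $\con(\Gamma)=O(n^{1/3})$. If $d=n^{\alpha+o(1)}$, then a.a.s. $\con(\Gamma)=n^{f(\alpha)+o(1)}$, where $f(0)=\frac13$ and $f(\alpha)=\max_{r\ge1}\min\{r\alpha,\,1-2r\alpha\}$ for $0<\alpha\le\frac12$.}

The exponent equals $\frac13$ at each point $\alpha=\frac1{3r}$, and falls to $\frac r{3r+2}$ at $\alpha=\frac1{3r+2}$. Other zigzags are known for the cop number \cite{LP} and the metric dimension \cite{BMP}.

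The lower limit on $d$ is sharp. If $d-\log n-\log\log n\to-\infty$, then a.a.s. some vertex has degree at most one. The complement of that vertex is convex, so $\con(\Gamma)=n-1$. At the upper limit, $\Phi$ has come down to a constant.

For bounded degrees the natural model is the random regular graph, whose isometric cycles were studied in \cite{BHOPW}. Call $S$ \emph{isometric} if distances in the induced subgraph $\Gamma[S]$ agree with distances in $\Gamma$. Convex sets are isometric.

\Restate{Theorem}{thm:regular}{For each $d\ge3$ there are $c,A>0$ such that a.a.s. a random $d$--regular graph on $n$ vertices has a proper convex set with at least $cn^{1/3}$ vertices, and has no proper isometric set with more than $An^{1/3}$ vertices.}

The exponent $\frac13$ arises as follows. A ball of radius $r$ is nearly a tree with $d^r$ leaves. Two leaves are joined by a second path of length $2r$ with probability about $d^{2r}/n$, so each leaf conflicts with about $x_r$ others, and one expects to be able to keep about $\Phi_r$ of them. Most of the work is in showing that no other shape does better.

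\section{Preliminaries and notation}

\subsection{Graph Theory Background}

A \emph{geodesic} is a shortest path, and $B(v,j)$ is the ball of radius $j$ about $v$. Pairs of vertices are unordered unless we say otherwise.

Our convex sets will be subtrees of a breadth-first search tree. Fix a vertex $o$ of $\Gamma$, and obtain $\Gamma'$ by deleting some (possibly none) of the edges at $o$. The \emph{depth} of a vertex is its distance from $o$ in $\Gamma'$. Let $L_j$ be the set of vertices of depth $j$, and $B_j=L_0\cup\dots\cup L_j$. The \emph{parent} of a vertex of $L_j$, $j\ge1$, is its least neighbor in $L_{j-1}$, and the edge between them is a \emph{tree edge}. Each vertex counts as its own ancestor and descendant. Let $X_j$ be the set of edges of $\Gamma[B_j]$ which are not tree edges.

\begin{lem}\label{lem:tree}
Let $r\ge1$, let $I\subseteq L_r$, and let $T$ be the set of ancestors of vertices of $I$. Suppose that:
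\begin{enumerate}
\item if $u\in T$ has depth $a\ge1$, then no descendant of $u$ is an endpoint of an edge of $X_{\min\{2a,2r-1\}}$;
\item no vertex of $L_{2r}$ has neighbors in $L_{2r-1}$ descended from two different vertices of $I$.
\end{enumerate}
Then $T$ is convex in $\Gamma$.
\end{lem}

\begin{proof}
Otherwise there is a geodesic $Q$ of length at least $2$ with ends $u,v\in T$ and no other vertex in $T$. Let the depths of $u,v$ be $a\ge a'$. Then $Q$ has length at most $a+a'$. If $v=o$, every vertex of $Q$ has depth at most $2a-1$. If $v\ne o$, then $Q$ lies in $\Gamma'$ and its vertices have depth at most $a+a'$. So $Q$ lies in $B_{2a}$, and it has a vertex of depth $2r$ only if $a=a'=r$ and that vertex is its midpoint.

Follow $Q$ from $u$. The first step is not to the parent of $u$, so $Q$ descends for as long as it uses tree edges. It cannot reach $v$ in this way. Hence its first non-tree edge starts at a descendant of $u$. By (1), this edge has an endpoint $z$ of depth $2r$. Thus $u,v\in I$, the vertex $z$ is the midpoint of $Q$, and the vertex before $z$ is a descendant of $u$ in $L_{2r-1}$. The same argument applies from $v$, and this contradicts (2).
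\end{proof}

The next lemma says that a very sparse graph has no more pairs of nearby vertices than a tree could have. For bounded $r$, estimates of this kind are due to Agnarsson and Halld\'orsson \cite{AH}. We need a constant which does not grow with $r$.

\begin{lem}\label{lem:pairs}
For each $K\ge1$ there is $C\ge1$ with the following property. Let $b\ge2$ and $1\le 2r-1\le\ell$. Let $H$ be a graph in which all balls satisfy $|B(v,j)|\le Kb^j$, and any $t$ vertices span at most $(1+K/\ell)t$ edges. Then there are vertex sets $N(u)$, for $u\in H$, of size at most $Cb^{r-1}$, such that $w\in N(u)$ or $u\in N(w)$ whenever $u,w$ are at distance at most $2r-1$.
\end{lem}

\begin{proof}
Implied constants depend only on $K$.

\underline{Case 1.} $\ell\le1000K$. Every subgraph has a vertex of degree at most $2+2K$, so $H$ has an orientation with all out-degrees at most $2+2K$. Let $N(u)$ consist of the ends of walks from $u$ of length at most $2r-1$ which take at most $r-1$ steps against the orientation. As $r$ is bounded and degrees are at most $Kb$, there are $O(b^{r-1})$ such walks. Any path of length at most $2r-1$ is such a walk in one of its two directions.

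\underline{Case 2.} $\ell>1000K$. Put $L=\lfloor \ell/(20K)\rfloor$. We first find a set $Z$ of edges, pairwise at distance more than $2L$, such that $H-Z$ is a forest.

We use induction on the number of vertices. A vertex of degree at most $1$ can be deleted, and from a component which is a cycle we take one edge. If neither occurs, let $H$ have $t$ vertices and put $\epsilon=K/\ell$. At most $2\epsilon t$ vertices have degree $3$ or more, and suppressing the other vertices leaves at most $3\epsilon t$ edges. So there is a path of at least $(1-2\epsilon)/(3\epsilon)\ge5L$ vertices of degree $2$. Delete these vertices, apply induction, and add a middle edge of the path to $Z$.

Now root each tree of $H-Z$. A geodesic of length $D\le2r-1$ contains $s=O(1)$ edges of $Z$, which cut it into $s+1$ paths in the forest. The $i$th of these goes $g_i$ steps up and then $h_i$ steps down. Call $(g_0,h_0,\dots,g_s,h_s)$ the \emph{type} of the geodesic, and put
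$$\kappa=h_s+\sum_{i<s}(h_i-L)_+,\qquad \kappa'=g_0+\sum_{i>0}(g_i-L)_+ .$$
Reversing the geodesic exchanges $\kappa$ and $\kappa'$. Let $N(u)$ consist of the ends of geodesics from $u$ with $D\le2r-1$ and $\kappa\le\kappa'$. It remains to bound $|N(u)|$.

At most $Kb^{(h-L)_+}$ edges of $Z$ have an endpoint exactly $h$ levels below a given vertex. Indeed, endpoints of different edges have different ancestors $\min\{h,L\}$ levels up. Upward steps involve no choice. So geodesics from $u$ of a given type have at most $(2K)^{s+1}b^{\kappa}$ possible ends.

To count types, note that
$$\kappa+\kappa'=D-s-\sum_{i<s}\min\{h_i,L\}-\sum_{i>0}\min\{g_i,L\}.$$
If $\kappa\le\kappa'$, then $\kappa=r-1-j$ for some $j\ge0$, and
$$(2r-1-D)+\sum_{i<s}\min\{h_i,L\}+\sum_{i>0}\min\{g_i,L\}\le 2j+1.$$
If $2j+1<L$, this leaves at most $2j+2$ values for each of $D$, $h_0,\dots,h_{s-1}$, $g_1,\dots,g_s$. Then $h_s=\kappa$, and $g_0$ is determined. If $2j+1\ge L$, every entry of the type is at most $\ell=O(j+1)$. In either case there are $(j+2)^{O(1)}$ types. Therefore
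$$|N(u)|\le\sum_{j\ge0}(j+2)^{O(1)}\,b^{r-1-j}=O(b^{r-1}).\qedhere$$
\end{proof}

\subsection{Probability Notation and Background}

In $\G(n,p)$ each of the $\binom n2$ possible edges is present independently with probability $p$, and $d=np$. An event holds \emph{a.a.s.} if its probability tends to $1$. Logarithms are natural, and $n$ is always assumed large.

We use the following Chernoff bounds \cite[Chapter 2]{JLR}. If $X$ is binomial with mean at most $\mu$, then
$$\Pb[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/(2+\delta)}\quad\text{and}\quad\Pb[X\ge a]\le(e\mu/a)^a.$$
If the mean equals $\mu$ and $0<a\le\mu$, then $\Pb[X\le a]\le e^{-\mu}(e\mu/a)^a$.

We also use Janson's inequality \cite[Theorem 2.18]{JLR}. Let $\mu$ be the expected number of members of a family of edge sets which are contained in $\Gamma$. Let $\overline\Delta=\sum p^{|P\cup Q|}$, summed over ordered pairs of intersecting members, including $P=Q$. Then the probability that $\Gamma$ contains no member is at most $e^{-\mu^2/\overline\Delta}$.

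By Cayley's formula, the expected number of connected $k$--sets in $\G(n,p)$ is at most
\begin{equation}\label{eq:connected}
\binom nk k^{k-2}p^{k-1}\le n(ed)^k.
\end{equation}
If $d-\log n-\log\log n\to\infty$, then a.a.s. $\Gamma$ is connected and has minimum degree at least $2$ \cite{ER}.

\begin{lem}\label{lem:typical}
If $\log n\le d\le\sqrt{n\log n}$, then a.a.s. $\Gamma\in\G(n,p)$ has the following properties:
\begin{enumerate}
\item $|B(v,j)|\le11d^j$ for all $v$ and $j$;
\item there is no clique on $6$ vertices;
\item for every $\ell\ge3$, any $t\le d^{-\ell/4}/p$ vertices span at most $(1+16/\ell)t$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $u_0=1$ and $u_{j+1}=(1+8d^{-j/2})du_j$, so that $d^j\le u_j\le10d^j$. Expose the spheres about $v$ in turn. If the $j$th has at most $u_j$ vertices, the next has more than $u_{j+1}$ with probability at most $e^{-6d}\le n^{-6}$. Sum over $v$ and $j$.

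(2) We have $n^6p^{15}\to0$.

(3) The expected number of $t$--sets spanning at least $t+s$ edges, where $s>16t/\ell$, is at most
$$(en/t)^t(etp/2)^{t+s}\le(4d)^t(2tp)^s\le(4d)^td^{-s\ell/5}\le d^{-2t}.$$
Sum over $t\ge1$ and $\ell\le4\log n$; for larger $\ell$ there are no sets to consider.
\end{proof}

For random $d$--regular graphs, with $d$ fixed and $dn$ even, we use the pairing model: each vertex has $d$ half-edges, and these are paired uniformly at random. Anything which holds a.a.s. for pairings holds a.a.s. for uniform simple $d$--regular graphs, and the expected number of cycles of any fixed length is bounded \cite[Chapter 9]{JLR}. For $d\ge3$ there is $\gamma>0$ such that a.a.s. at least $\gamma|U|$ edges leave every set $U$ with $|U|\le n/2$ \cite{Bol}.

\section{Proofs of the Main Theorems}

We begin with the cost of keeping a given set free of shortcuts. An \emph{outside path} for $S$ is a path of length at least $2$ which meets $S$ exactly in its two ends. Outside paths are independent of $\Gamma[S]$. If $S$ is convex, then no two vertices at distance at least $\ell$ in $\Gamma[S]$ are joined by an outside path of length $\ell$.

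\begin{lem}\label{lem:janson}
There is an absolute constant $c_0>0$ with the following property. Let $d\ge\log n$, $\ell\ge2$ and $|S|=k\ge2$, with $k\ell^2\le2n$. Given at least $\eta k^2$ pairs of vertices of $S$, the probability that none of them is joined by an outside path of length $\ell$ is at most
$$\exp\left(-c_0\,\eta k\min\{kd^\ell/n,\;d\}\right).$$
\end{lem}

\begin{proof}
The expected number of such paths is $\mu\ge\eta k^2(n-k-\ell)^{\ell-1}p^\ell$. Since $k\le n/2$ and $(k+\ell)\ell\le2n$, this is $\Omega(\eta k^2d^\ell/n)$.

Fix one potential path $P$. We bound the sum of $p^{|E(Q)\setminus E(P)|}$ over the paths $Q\ne P$ which share an edge with it. The shared edges form vertex-disjoint maximal segments of $Q$, and each segment changes the unconstrained bound $k^2n^{\ell-1}p^\ell=k^2d^\ell/n$ by a factor. A segment of length $j$ at a given end of $Q$ can be placed in two ways, and contributes $d^{-j}/k$. An interior segment of length $j$ can be placed in at most $2\ell^2$ ways, and contributes $d^{-j}/n$. Summing over all nonempty collections of segments gives at most
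$$\frac{k^2d^\ell}{n}\left[\Big(1+\frac3{kd}\Big)^2\Big(1-\frac{3\ell^2}{dn}\Big)^{-1}-1\right]\le\frac{13kd^{\ell-1}}n .$$
So $\overline\Delta\le\mu(1+13kd^{\ell-1}/n)$, and Janson's inequality gives the result.
\end{proof}

The lower bound combines Lemma~\ref{lem:tree} with the familiar greedy construction of an independent set in a random graph \cite{GM}.

\begin{prop}\label{prop:lower}
If $\log n\le d\le\sqrt{n\log n}$, then a.a.s. $\con(\Gamma)\ge\Phi/3000$.
\end{prop}

\begin{proof}
Choose $r$ with $\Phi_r=\Phi$, and write $x=x_r$. We first check that $x\le d^{9/8}$. If $r=1$, then $x\le d\log n$, and either $x\le1$ or $\log n\le3\log d$. If $r\ge2$, then $\Phi_r\ge\Phi_{r-1}$ says that $\log(1+x)\ge d^2\log(1+x/d^3)$. For $d^{9/8}<x\le d^4$ the left side is at most $5\log d$ and the right side is at least $d^{1/8}/2$. For $x>d^4$ the right side is at least $\frac14d^2\log(1+x)$. Both cases are impossible.

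Put $x'=\min\{x,d^{1/2}\}$ and $\theta=x'/x$. Then $\theta d\ge d^{3/8}$ and $\log(1+x)\le3\log(1+x')$. Fix a vertex $o$ and a set of $\lceil\theta(n-1)\rceil$ other vertices. Obtain $\Gamma'$ by deleting the edges at $o$ which do not go to this set. Expose all pairs meeting $B_{2r-2}$ and all pairs inside $L_{2r-1}$.

We have $d^r=(nx)^{1/3}\le n^{0.6}$. So, layer by layer up to depth $r$, the size $|L_j|$ is conditionally binomial, with mean $(1+o(1))\theta d$ for $j=1$ and $(1-O(n^{-0.4}))d|L_{j-1}|$ afterwards. By Chebyshev's inequality, its relative deviation exceeds $(\theta d^j)^{-1/4}$ with probability $O((\theta d^j)^{-1/2})$. Both quantities sum over $j$ to $o(1)$. Thus a.a.s. $|L_r|\ge\theta d^r/2$.

An edge of $X_j$ joins the ends of two tree paths from $o$, of lengths $i,i'\le j$, which share exactly their first $h$ edges. The expected number of such configurations is $O(\theta^2d^{i+i'}p)$ if $h=0$ and $i,i'\ge1$, and $O(\theta d^{i+i'-h}p)$ otherwise. As $\theta d\ge1$, it follows that $\E|X_j|=O(\theta^2d^{2j}p)$.

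Call $v\in L_r$ \emph{good} if all its ancestors satisfy condition (1) of Lemma~\ref{lem:tree}. By Lemma~\ref{lem:typical}(1), a.a.s. at most
$$\sum_{a=1}^r 22\,d^{r-a}\,|X_{\min\{2a,2r-1\}}|$$
vertices of $L_r$ fail to be good. This sum has expectation $O(\theta^2d^{4r-2}p)=O(\theta d^rx'/d)=o(\theta d^r)$. So a.a.s. there are at least $\theta d^r/3$ good vertices, and each has at most $11d^{r-1}$ descendants in $L_{2r-1}$. We condition on exposed pairs for which this holds.

For good $v$, let $W(v)$ be the set of vertices outside $B_{2r-1}$ which are adjacent to a descendant of $v$ in $L_{2r-1}$. These sets depend on disjoint sets of unexposed pairs. Take the good vertices in turn, and accept $v$ if $|W(v)|\le22d^r$ and $W(v)$ is disjoint from $W(u)$ for every $u$ accepted earlier. Put
$$k_0=\frac{n\log(1+x')}{1000\,d^{2r}}.$$
If $i\le k_0$ vertices have been accepted, then the next is accepted with probability at least
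$$\tfrac12(1-p)^{242\,i\,d^{2r-1}}\ge\tfrac12(1+x')^{-1/2},$$
where the factor $\frac12$ comes from Markov's inequality for $|W(v)|$. Now
$$\frac{\theta d^r}{6\sqrt{1+x'}}=\frac{n}{6d^{2r}}\cdot\frac{x'}{\sqrt{1+x'}}\ge\frac{n\log(1+x')}{6d^{2r}}>2k_0,$$
and the left side is at least $d^{1/8}/12$, which tends to infinity. By comparison with a binomial variable, a.a.s. at least $k_0\ge\Phi/3000$ vertices are accepted.

By Lemma~\ref{lem:tree} their ancestors form a convex set. It is proper, since it has at most $11d^r<n$ vertices.
\end{proof}

For the upper bound, we first dispose of the very large sets.

\begin{lem}\label{lem:large}
If $d-\log n-\log\log n\to\infty$ and $d\le\sqrt{n\log n}$, then a.a.s. no proper convex set has more than $n/2$ vertices.
\end{lem}

\begin{proof}
Let $S$ be such a set, and consider a component of $\Gamma-S$ with $t$ vertices. The neighbors in $S$ of a vertex outside $S$ form a clique. So by Lemma~\ref{lem:typical}(2), at most $4t$ edges leave the component. By \eqref{eq:connected} and Chernoff's bound, the expected number of connected $t$--sets with this property is at most $n(ed)^{5t}e^{-td(1-t/n)}$. This is $o(1)$ for $t=2$, and at most $n^{1-0.4t}$ for $3\le t\le n/2$.

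If $t=1$, then, as the minimum degree is at least $2$, we have a vertex of degree at most $4$ with two adjacent neighbors. The expected number of these is $O(np\,d^4e^{-d})=o(1)$.
\end{proof}

\begin{thm}\label{thm:main}
There are absolute constants $c,A>0$ such that, if $d-\log n-\log\log n\to\infty$ and $d\le\sqrt{n\log n}$, then a.a.s. $\Gamma\in\G(n,p)$ satisfies $c\,\Phi\le\con(\Gamma)\le A\,\Phi$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lower} and Lemma~\ref{lem:large}, it remains to exclude convex sets $S$ of size $k$, where $A\Phi\le k\le n/2$. Let $C$ be the constant of Lemma~\ref{lem:pairs} for $K=16$, and take $A$ large in terms of $C$ and $c_0$. Distances between vertices of $S$ are measured in $\Gamma[S]$. As $\Gamma$ is a.a.s. connected, we need only consider connected $S$.

We have $\Phi_1\ge\frac15$, and $\Phi_1\ge d\log2$ when $d\le n^{1/3}$. So $k\ge A/5$ and $d^k\ge n$. By \eqref{eq:connected}, the expected number of connected $k$--sets is at most $d^{3k}$.

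Let $\ell=\ell(k)$ be the least integer $\ell\ge2$ with $kd^\ell/n\ge d^{1/4}$. If $\ell\ge3$, then
\begin{equation}\label{eq:kp}
kp<d^{9/4-\ell}\le d^{-\ell/4}.
\end{equation}
In particular $k\ell^2\le2n$, which is also true when $\ell=2$. By Lemma~\ref{lem:janson}, the expected number of connected convex $k$--sets with at least $d^{-1/5}k^2$ pairs at distance at least $\ell$ is at most $d^{3k}\exp(-c_0kd^{1/20})$. The sum over $k$ is $o(1)$. So we may assume that
\begin{equation}\label{eq:close}
\text{fewer than $d^{-1/5}k^2$ pairs in $S$ are at distance at least $\ell$.}
\end{equation}

If $\ell=2$, then $S$ spans more than $\frac25k^2$ edges. By Tur\'an's theorem, this contradicts Lemma~\ref{lem:typical}(2). So $\ell\ge3$. By \eqref{eq:kp} and Lemma~\ref{lem:typical}, we may apply Lemma~\ref{lem:pairs} to $\Gamma[S]$ with $b=d$ and $K=16$. Put
$$r=\lceil\ell/2\rceil-1,\qquad x=x_r,\qquad y=kd^{2r}/n .$$
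Since $k\ge A\Phi_r$ and $2\le2r<\ell$, we have $A\log(1+x)\le y<d^{1/4}$.

\underline{Claim.} We have $x>1$, $y>1$ and $\ell=2r+1$. Moreover, at least $k^2/4$ pairs in $S$ are at distance at least $2r$.

\begin{proof}[Proof of Claim]
By \eqref{eq:close}, at least $k^2/4$ pairs are at distance at most $2r+1$. Lemma~\ref{lem:pairs}, with $r+1$ in place of $r$, bounds the number of such pairs by $Ckd^r$. So $k\le4Cd^r$, that is, $y\le4Cx$. Thus $A\log(1+x)\le4Cx$, which forces $x>1$. Then $y\ge A\log2>1$, so $kd^{2r+1}/n>d$ and $\ell=2r+1$.

Next, $k\ge Ad^{r-1}/5$. We know this for $r=1$. For $r\ge2$, the inequality $k\ge A\Phi_{r-1}$ gives $d^{1/4}>y\ge Ad^2\log(1+x_{r-1})$. Hence $x_{r-1}\le1$ and $\Phi_{r-1}\ge d^{r-1}/2$, as required. By Lemma~\ref{lem:pairs}, at most $Ckd^{r-1}\le5Ck^2/A$ pairs are at distance at most $2r-1$.
\end{proof}

Given any $\Gamma[S]$ as in the Claim, Lemma~\ref{lem:janson} for paths of length $2r$ shows that $S$ is convex with probability at most
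\begin{equation}\label{eq:cost}
e^{-c_0ky/4}\le(1+x)^{-c_0Ak/4}.
\end{equation}
It remains to count the candidates for $S$.

\underline{Case 1.} $x\ge d^{1/2}$. The expected number of candidates is at most $d^{3k}\le x^{6k}$. Its product with \eqref{eq:cost} is at most $d^{-k}$, and the sum over $k$ is $o(1)$.

\underline{Case 2.} $x<d^{1/2}$. Here there are too many connected sets, so we show that nearly all of $S$ is adjacent to a small subset. Note that $k=yd^r/x\ge d^{r-1/2}\ge n^{1/6}$, since $d^{3r}>n$.

Take the sets $N(u)\subseteq S$ of Lemma~\ref{lem:pairs}. Consider the ordered pairs $(u,v)$ in $S$ for which $v$ has no neighbor in $N(u)$. By \eqref{eq:close}, at most $k+2d^{-1/5}k^2$ of them are at distance $0$ or more than $2r$. For each of the others, $v$ has a neighbor $w\in S$ within distance $2r-1$ of $u$, and necessarily $u\in N(w)$. There are at most $13k$ choices for the ordered edge $(v,w)$, and then at most $Cd^{r-1}$ choices for $u$.

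Averaging over $u$, we obtain sets $N\subseteq S_0\subseteq S$ with $|N|\le Cd^{r-1}$ and $1\le s=|S_0|\le3d^{-1/5}k$, such that every vertex of $S\setminus S_0$ has a neighbor in $N$. Choose one such edge at each vertex of $S\setminus S_0$, and add $s-1$ edges to complete a spanning tree of $S$. For given $s$, the expected number of these structures is at most
$$\binom ns2^s\binom n{k-s}(Cd^{r-1}p)^{k-s}\binom{k^2}{s-1}p^{s-1}
\le n(2d)^s\Big(\frac{k^s}{s!}\Big)^2\frac{(Cd^r)^{k-s}}{(k-s)!}.$$
Each of $kn$, $(2d)^s$, $k^s/s!$ and $k^{k-s}/(k-s)!$ is at most $e^k$, and $d^r/k=x/y\le x$. Summing over $s$, the expected number of candidates is at most $(e^5Cx)^k$.

Being a candidate depends only on $\Gamma[S]$, so we may multiply by \eqref{eq:cost}. The product is at most $2^{-k}$, and the sum over $k\ge n^{1/6}$ is $o(1)$.
\end{proof}

\begin{cor}\label{cor:zigzag}
In the range of Theorem~\ref{thm:main}, a.a.s. $\con(\Gamma)=O(n^{1/3})$. If $d=n^{\alpha+o(1)}$, then a.a.s. $\con(\Gamma)=n^{f(\alpha)+o(1)}$, where $f(0)=\frac13$ and $f(\alpha)=\max_{r\ge1}\min\{r\alpha,\,1-2r\alpha\}$ for $0<\alpha\le\frac12$.
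\end{cor}

\begin{proof}
We have $\Phi_r=n^{1/3}x_r^{-2/3}\log(1+x_r)=O(n^{1/3})$. If $\alpha>0$, the maximum is attained at a bounded value of $r$, and for such $r$ we have $\Phi_r=n^{o(1)}\min\{d^r,n/d^{2r}\}$. If $\alpha=0$, some $x_r$ lies in $[d^{-2},d]$, and then $\Phi_r=\Omega(n^{1/3}d^{-2/3})$.
\end{proof}

\subsection*{Random regular graphs}

When the degree is fixed, consecutive values of $x_r$ differ by a constant factor and the zigzag disappears. Lemmas~\ref{lem:tree} and~\ref{lem:pairs} still apply, but the probabilistic estimates have to be replaced.

\begin{thm}\label{thm:regular}
For each $d\ge3$ there are $c,A>0$ such that a.a.s. a random $d$--regular graph on $n$ vertices has a proper convex set with at least $cn^{1/3}$ vertices, and has no proper isometric set with more than $An^{1/3}$ vertices.
\end{thm}

\begin{proof}
Put $b=d-1$. Balls of radius $j$ have at most $3b^j$ vertices. We first note that a.a.s.
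\begin{equation}\label{eq:sparse}
\text{any $t\le n/4$ vertices span at most }\Big(1+\frac{8d}{\log(n/t)}\Big)t\text{ edges.}
\end{equation}
Indeed, if $s$ is an integer with $s>8dt/\log(n/t)$, the expected number of $t$--sets spanning at least $t+s$ edges is at most
$$(en/t)^t2^{dt}(2t/n)^{t+s}\le(2^{d+1}e)^t(t/n)^{s/2}\le(2^{d+1}e^{1-2d})^t(t/n)^{1/4},$$
and the sum over $t$ is $o(1)$.

For the lower bound, let $r$ be maximal with $b^{3r}\le n/(200d)$, and search from a fixed vertex $o$ with $\Gamma'=\Gamma$. For $j\le2r$, exposing $\Gamma[B_j]$ takes at most $3db^j$ steps, and each gives an edge of $X_j$ with probability at most $4b^j/n$. So a.a.s. $X_j$ is empty whenever $b^j\le n^{0.4}$, and $|X_j|\le24db^{2j}/n+\log^2n$ for all $j\le2r$. In particular $|L_r|\ge b^r$.

For $1\le a\le r$ and each $u\in L_a$ which has a descendant on an edge of $X_{2a}$, remove the descendants of $u$ from $L_r$. We remove at most
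$$\sum_{a=1}^r2b^{r-a}|X_{2a}|\le55db^{4r}/n+o(b^r)\le b^r/2$$
vertices. The remaining set $I$ satisfies both conditions of Lemma~\ref{lem:tree}, since a failure of (2) would put a descendant of a vertex of $I$ on an edge of $X_{2r}$. This gives a proper convex set with at least $b^r/2$ vertices.

For the upper bound, let $S$ be a proper isometric set of size $k>An^{1/3}$. A $d$--regular multigraph has at most $n(ed)^k2^{dk}\le e^{(\beta-1)k}$ connected subgraphs with $k$ vertices, where $\beta>1$ depends only on $d$. Put $\Lambda=640d\beta$. Choose $\delta>0$ small in terms of $d$, and then $A$ large.

\underline{Case 1.} $k\le\delta n$. Let $j$ be least with $kb^{2j}\ge\Lambda n$, and put $\ell=2j+1$. As $\delta$ is small, $j$ is large and $\ell\le3\log(n/k)$. By \eqref{eq:sparse}, the connected graph $H=\Gamma[S]$ has at most $5k/4$ edges, and Lemma~\ref{lem:pairs} applies to it with $K=24d$ and $r=j+1$. Call an ordered pair in $S$ \emph{near} if its distance in $H$ is at most $\ell$. The number of near pairs is at most
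$$2Ckb^j\le2Cb\,k^2\sqrt{\Lambda n/k^3}\le k^2/(64d^2).$$
Fix any connected partial pairing $H$ on $k$ vertices which satisfies these two bounds, and condition on its presence. We show that, except with probability $3e^{-\beta k}$, some pair which is not near is joined by a path of length $\ell$. Summing over $H$ and $k$ then settles this case.

The half-edges at $S$ not used by $H$ have \emph{level} $0$; there are at least $k/2$ of them. For $i=0,\dots,j-1$, pair the half-edges of level $i$ one at a time. If the partner is at a vertex not seen before, the other $b$ half-edges at that vertex get level $i+1$. Otherwise there is a \emph{collision}.

During round $i$, at most $3dkb^i\le3db\sqrt{\Lambda kn}\le n/4$ vertices have been seen. So each of the at most $dkb^i$ steps is a collision with probability at most $4dkb^i/n$. The probability of at least $z_i=kb^{i/2}/30$ collisions is therefore at most
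$$\big(120ed^2kb^{3i/2}/n\big)^{z_i}\le\exp(-\beta kb^{i/2}),$$
because $kb^{3i/2}/n\le b^2\Lambda b^{-j/2}$ is small. These probabilities sum to at most $2e^{-\beta k}$. A collision in round $i$ costs at most $2b$ half-edges of level $i+1$. So outside these events, the number $M$ of unpaired half-edges of level $j$ satisfies
$$M\ge b^j\Big(\frac k2-2\sum_iz_ib^{-i}\Big)\ge\frac{kb^j}4 .$$

Each of these half-edges descends from a vertex of $S$, and at most $db^j$ descend from any one vertex. So at most $k^2b^{2j}/64\le M^2/4$ ordered pairs of them descend from near pairs. Call the other pairs \emph{far}. At least $M/2$ of the half-edges have at least $M/2$ far partners. Pair $\lfloor M/8\rfloor$ such half-edges in turn. At each step at least $M/4$ far partners are still available. So no far pair is matched with probability at most
$$\exp\big(-M^2/(40dn)\big)\le\exp\big(-\Lambda k/(640d)\big)=e^{-\beta k}.$$
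A matched far pair gives the required path of length $2j+1$.

\underline{Case 2.} $k>\delta n$. We now work in the simple graph. Put $U=V\setminus S$, and let $m$ be the number of \emph{crossing} edges, meaning those between $S$ and $U$. By expansion, $m\ge\gamma\delta|U|$. Since $S$ is isometric, two crossing edges whose ends in $U$ are at distance $i$ in $\Gamma[U]$ lie on a cycle of length at most $2i+4$ which has no other crossing edge.

Fix $j$ with $b^j\ge2/(\gamma\delta)$. A.a.s. there are at most $\log\log n$ cycles of length at most $4j+4$. So all but $O(\log\log n)$ crossing edges are at distance more than $j$ from every such cycle. For each of these edges, take the ball of radius $j$ in $\Gamma[U]$ about its end. This ball contains no cycle of length at most $2j+1$ and meets no other crossing edge, so it has at least $b^j$ vertices. Moreover, these balls are disjoint. Thus
$$\big(m-O(\log\log n)\big)b^j\le|U|\le mb^j/2,$$
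and so $|U|=O(\log\log n)$.

By \eqref{eq:sparse}, a component of $\Gamma[U]$ has at most one cycle. As $d\ge3$, it meets at least three crossing edges $e_1,e_2,e_3$. The cycles given by $e_1,e_2$ and by $e_1,e_3$ are distinct and share an edge. Their union has $O(\log\log n)$ vertices and more edges than vertices, contrary to \eqref{eq:sparse}.
\end{proof}

Our arguments do not determine the leading constants. Where the zigzag is falling, the conflicts between the leaves of a ball resemble a random graph with $d^r$ vertices and average degree $x_r$. The independence number of such a graph suggests the following.

\begin{conj}
Let $r\ge1$ and $d=n^\alpha$, where $\frac1{3r}<\alpha<\frac1{3r-1}$. Then a.a.s. $\Gamma\in\G(n,p)$ satisfies $\con(\Gamma)=(2+o(1))\Phi_r$.
\end{conj}

\end{document}
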